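\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[SQG with Random Diffusion and Large Critical Data]{The Surface Quasi-Geostrophic Equation with Random Diffusion and Large Critical Data}
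\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the surface quasi-geostrophic equation with the It\^o noise $\nu|\nabla|^s\theta\,dW_t$. For all $s,\nu>0$ and all data in a Fourier--Lebesgue space, which is scaling critical when $s\le\frac32$, we construct a unique solution and show that it is global with probability at least $\exp(-C\norm{\theta_0}/\nu^2)$. Earlier results required $\frac12<s\le1$ and Gevrey data that are small compared to $\nu^2$.
\end{abstract}

\maketitle

\section{Introduction}
A multiplicative noise can make it unlikely that a nonlinear equation forms a singularity; see \cite{Fla} for background on such \emph{regularization by noise}. Following work of Glatt-Holtz and Vicol on the Euler equations \cite{GHV}, Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW} proposed to study this effect for the surface quasi-geostrophic (SQG) equation with \emph{random diffusion},
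\begin{equation}\label{eq:SQG}
 d\theta+R^\perp\theta\cdot\nabla\theta\,dt=\nu|\nabla|^s\theta\,dW_t,\qquad\theta(0)=\theta_0,
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. Here $R^\perp=\nabla^\perp|\nabla|^{-1}$, $W$ is a real Brownian motion, $s,\nu>0$, and the integral is that of It\^o. For $\nu=0$ one recovers the inviscid SQG equation \cite{CMT}, whose global regularity is, as far as we know, still undecided.

The theorem of \cite{BNSW} concerns $\frac12<s\le1$ and data with
\begin{equation}\label{eq:old}
 E:=\norm{e^{\alpha|\nabla|^s}\theta_0}_{\dot H^m}<\tfrac12\nu^2\qquad\text{for some }\alpha>0,\ 1<m<2s.
\end{equation}
It gives a global solution outside an exceptional event. The bound for the probability of that event exceeds $e^{-\alpha}$, however large $\nu$ is. Rosenzweig and Staffilani \cite{RS} extended the result to a large class of active scalars in Gevrey spaces of Fourier--Lebesgue type, and Aryan, Rosenzweig and Staffilani \cite{ARS} proved exponential convergence to equilibrium. Related results hold for the Prandtl \cite{WZ}, primitive \cite{HLL} and electron MHD \cite{HPY} equations. All of these works conjugate the equation by an exponential of the noise and absorb that operator in a Gevrey weight. For \eqref{eq:SQG} the known global results share three hypotheses: $\frac12<s\le1$, Gevrey regularity, and smallness relative to $\nu^2$.

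We remove all three. For $f$ with mean zero put
\begin{equation*}
 \norm f_{\X^\beta}:=\sum_{k\neq0}|k|^\beta|\hat f(k)|,\qquad\rho:=\max\{1-2s,\,-s-\tfrac12\}.
\end{equation*}

\begin{theorem}\label{thm:short}
For every $s>0$ there is a constant $C_s$ with the following property. Let $\nu>0$ and let $\theta_0\in\X^\rho$ be real with mean zero. Then \eqref{eq:SQG} has a pathwise unique maximal solution. Almost surely its lifespan $T^*$ is positive and $\theta(t)$ is smooth for $0<t<T^*$. Moreover
\begin{equation}\label{eq:main}
 \Pb\big(T^*=\infty\text{ and $\theta$ decays exponentially in every }H^m\big)\ge\exp\Big(-\frac{C_s\norm{\theta_0}_{\X^\rho}}{\nu^2}\Big).
\end{equation}
For $s=1$ one can take $C_1=1$.
\end{theorem}

Thus every datum has a positive chance of giving a global solution at every noise intensity, and for a fixed datum the probability of blow-up is $O(\nu^{-2})$. The space $\X^\rho$ contains $H^m$ for $m>1+\rho$. In particular it contains $H^2$ for all $s>0$, and $L^2$ for $s>1$. For $s\le\frac32$ it is critical for the scaling of \eqref{eq:SQG}. Under \eqref{eq:old}, the probability of blow-up is at most $Ce^{-\alpha}E/\nu^2$. For $s<1$ we also treat H\"older data of any exponent above $1-2s$. The full statements are Theorem \ref{thm:full} and Corollary \ref{cor:main}. Unlike the works above, we do not track Gevrey norms of the solution.

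We do \emph{not} decide whether $T^*=\infty$ almost surely. For $s\le\frac32$, lowering the index $\rho$ in \eqref{eq:main} by any amount would already settle that question for all smooth data (Remark \ref{rem:open}).

The proof uses no conjugation of the nonlinearity, and is easiest to see for $s=1$. The noise multiplies each Fourier coefficient by a positive martingale, so $X=\norm\theta_{\X^{-1}}$ has no It\^o correction. With $\Sigma=\norm\theta_{\X^0}$ one finds
\begin{equation*}
 dX\le\tfrac12\Sigma^2\,dt+\nu\Sigma\,dW_t.
\end{equation*}
Hence $e^{-X/\nu^2}$ is a submartingale, whatever the size of $X$. For $s<1$ this fails, because the $\ell^1$ norm does not see the cancellation in the transport term. The $L^q$ norms of dyadic blocks do see it, but they have a positive It\^o correction. We introduce a family of norms that lies between the two, and let the amplitude of each block select which member is used.

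Several ingredients are borrowed. The space $\X^{-1}$ and its bilinear estimate come from the work of Lei and Lin on the Navier--Stokes equations \cite{LL}. Brze\'zniak and Veraar \cite{BV} showed for linear equations that the noise $|\nabla|u\,dW_t$ becomes harmless in $L^p(\Omega)$ as $p\downarrow1$; we work with $p<1$. Concave Lyapunov functions are classical \cite{Kha}, and were used for the Euler equations with a nonlinear noise in \cite{BMX}. We also use frequency envelopes \cite{Tao}, standard Littlewood--Paley and commutator estimates \cite{BCD}, and a Cauchy argument with stopping times similar to that of \cite{GHZ}.

\subsection*{Overview of the Article}
Section \ref{sec:transf} rewrites the equation, defines solutions and introduces the norms on dyadic blocks. Section \ref{sec:lwp} proves a stability estimate, and deduces uniqueness and existence for smooth data. The energy estimates of Section \ref{sec:energy} are the core of the article. In Section \ref{sec:global} we pass to critical data and prove Theorem \ref{thm:short}.

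\section{Transformation of the Equation}\label{sec:transf}
The filtration satisfies the usual conditions and initial data are deterministic. Functions on $\T^2$ are real with mean zero, the measure on $\T^2$ is normalized, and $\Lambda=|\nabla|$. Constants $c,C>0$ may depend on $s$, and on the indices $\beta$ and $r$ where these occur.

Replacing $\theta(t)$ by $\nu^{-2}\theta(t/\nu^2)$ and $W_t$ by $\nu W_{t/\nu^2}$ reduces \eqref{eq:SQG} to $\nu=1$. \emph{We assume $\nu=1$ until Corollary \ref{cor:main}.} Let
\begin{equation*}
 Q(f,g):=\tfrac12\big(R^\perp f\cdot\nabla g+R^\perp g\cdot\nabla f\big),\qquad\widehat{Q(f,g)}(k)=\sum_{j+l=k}\sm(j,l)\hat f(j)\hat g(l).
\end{equation*}
We have $|\sm(j,l)|=\frac12|j^\perp\cdot l|\,\big||j|^{-1}-|l|^{-1}\big|$. Since $|j^\perp\cdot l|\le|k|\min(|j|,|l|)$ and $||j|-|l||\le|k|$,
\begin{equation}\label{eq:symbol}
 |\sm(j,l)|\le\frac12\min\Big\{|k|,\frac{|k|^2}{\max(|j|,|l|)}\Big\},\qquad|\widehat{Q(f,g)}(k)|\le|k|^2\norm f_{\dot H^{-1/2}}\norm g_{\dot H^{-1/2}}.
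\end{equation}
As in \cite{Mar}, this defines $Q$ on $\dot H^{-1/2}$. All equations below are understood for each Fourier coefficient. Put $\cE_t(\lambda)=e^{\lambda W_t-\lambda^2t/2}$ and $\cE_t=\cE_t(1)$. By It\^o's product rule, \eqref{eq:SQG} is equivalent to
\begin{equation}\label{eq:path}
 \hat\theta(t,k)=\cE_t(|k|^s)\Big(\hat\theta_0(k)-\int_0^t\cE_{t'}(|k|^s)^{-1}\,\widehat{Q(\theta,\theta)}(t',k)\,dt'\Big).
\end{equation}
This is the pathwise formulation of \cite{BNSW}, written one mode at a time.

\subsection{Fourier Setup}
The letters $K,L,N$ denote dyadic numbers $1,2,4,\dots$, and $\omega(N,L):=\min(N/L,L/N)$. Fix a smooth radial nonincreasing function $\chi_0$ with $\chi_0=1$ for $|\xi|\le1$ and $\chi_0=0$ for $|\xi|\ge2$. Let $\chi(\xi)=\chi_0(\xi)-\chi_0(2\xi)$, and let $P_N$ have symbol $\chi(k/N)$. Solutions are controlled by the norm
\begin{equation*}
 \norm f_\cZ:=\sum_NN^{1-s}\norm{P_Nf}_{L^\infty}\quad(s<1),\qquad\norm f_\cZ:=\norm f_{\X^{\rho+s}}\quad(s\ge1).
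\end{equation*}
In both cases $\norm f_{\dot H^{-1/2}}\le\norm f_\cZ$.

\begin{definition}
Let $\tau$ be a bounded stopping time. A \emph{solution on $[0,\tau]$} is a process $\theta$ with continuous adapted Fourier coefficients that almost surely lies in $L^2(0,\tau;\cZ)$ and satisfies \eqref{eq:path}. For a process on $[0,T^*)$, where $T^*>0$ is a stopping time, put
\begin{equation*}
 I(t):=\Big(\int_0^{t\wedge T^*}\norm\theta_\cZ^2\,dt'\Big)^{1/2},\qquad\tau_R:=R\wedge\inf\{t:I(t)\ge R\}.
\end{equation*}
It is a \emph{maximal solution} if almost surely $I(t)<\infty$ exactly when $t<T^*$, and if it is a solution on each $[0,\tau_R]$.
\end{definition}

In particular, a maximal solution is global on the event $\{I(\infty)<\infty\}$.

\begin{lemma}\label{lem:bil1}
Let $s\ge1$ and $\beta\ge\rho$. Then
\begin{equation*}
 \norm{Q(f,g)}_{\X^\beta}\le C\big(\norm f_\cZ\norm g_{\X^{\beta+s}}+\norm g_\cZ\norm f_{\X^{\beta+s}}\big).
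\end{equation*}
For $s=1$ we have $\norm{Q(f,f)}_{\X^{-1}}\le\frac12\norm f_\cZ^2$.
\end{lemma}
\begin{proof}
Let $|j|\le|l|$, so that $1\le|k|\le2|l|$. The definition of $\rho$ gives $1+\rho+\beta+2s\ge\max(\beta+2,0)$ and $\rho+s\le0$. Hence \eqref{eq:symbol} yields $|k|^\beta|\sm|\le C|l|^{\rho+s}|l|^{\beta+s}\le C|j|^{\rho+s}|l|^{\beta+s}$, which proves the first claim. The second follows from $|\sm|\le|k|/2$.
\end{proof}

We will apply It\^o's formula to norms. Let $n$ be a norm on a finite dimensional space that is $C^2$ away from $0$, and let $dg=F\,dt+\sL g\,dW$ with $\sL$ linear. Then It\^o's formula holds for $n(g)$ if $n'$ and $n''$ are set to zero at the origin. To see this, apply it to $\delta\varphi(n/\delta)$, where $\varphi$ is smooth, vanishes near $0$, and equals the identity on $[1,\infty)$. The gradient is bounded and the Hessian is $O(1/n(g))$, uniformly in $\delta$, so dominated convergence applies as $\delta\to0$. For example, if $dw=F\,dt+\Lambda^sw\,dW$, then
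\begin{equation}\label{eq:modulus}
 d|\hat w(k)|\le|\hat F(k)|\,dt+|k|^s|\hat w(k)|\,dW.
\end{equation}
An inequality between differentials means that the difference of the two sides is a monotone process.

\subsection{Norms on Dyadic Blocks}
In this subsection $0<s<1$. Fix $N$ and an even integer $q\ge2$, and let $\sL=N^{-s}\Lambda^s$. For $M\ge1$ and $g$ with Fourier support in $N/2\le|k|\le2N$, define
\begin{equation*}
 \Gamma_M(z):=\sqrt{\tfrac M{2\pi}}\,e^{-Mz^2/2},\qquad g_\mu:=\Gamma_M(\sL-\mu)g,\qquad n_M(g):=\int_\R\norm{g_\mu}_{L^q}\,d\mu.
\end{equation*}
Equivalently, $n_M(g)$ is the expected $L^q$ norm at time $MN^{-2s}$ of the solution of the linear equation with datum $g$.

\begin{lemma}\label{lem:block}
There is $M_0\ge1$ such that the following holds for $M\ge M_0$. The constants $M_0$ and $C$ depend only on $s$.
\begin{enumerate}
\item[(a)] $\norm g_{L^q}\le n_M(g)\le n_{2M}(g)\le\min\{\norm g_{\X^0},\,CM\norm g_{L^q}\}$.
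\item[(b)] If $dw=F\,dt+\Lambda^sw\,dW$ and $g=P_Nw$, then $dn_M(g)=(n_M'(g)[P_NF]+J)\,dt+v\,dW$, where
\begin{equation*}
 0\le J\le CM^{-1/4}N^{2s}\norm g_{L^q},\qquad\tfrac18N^sn_M(g)\le v\le5N^sn_M(g).
\end{equation*}
\item[(c)] Let $f,w\in\cZ$ and $A_L(f):=\sum_{K\le64L}K\norm{P_Kf}_{L^\infty}$. Then
\begin{equation*}
 \big|n_M'(P_Nw)[P_NQ(f,w)]\big|\le CM^2\Big(\sum_{L\ge N/8}\frac NLA_L(f)\norm{P_Lw}_{L^q}+A_N(f)\sum_{L\le N/16}\norm{P_Lw}_{L^q}\Big).
\end{equation*}
The last sum can be omitted if $w$ is a scalar multiple of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde\chi$ be a smooth radial function supported in $\frac13\le|\xi|\le3$, and let $d(\mu)$ be the distance from $\mu$ to $[\frac13,3]$. For $i\le2$ and $j\le3$, the symbol $\phi(\xi)=\partial_\mu^i\Gamma_M(|\xi|^s-\mu)\tilde\chi(\xi)$ satisfies
\begin{equation*}
 |\nabla^j\phi|\le CM^{\frac{1+i+j}2}e^{-M(|\xi|^s-\mu)^2/4},\qquad\norm{\nabla^j\phi}_{L^2(\R^2)}\le CM^{\frac14+\frac{i+j}2}e^{-Md(\mu)^2/8}.
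\end{equation*}
We apply the elementary inequality $\norm{\check\phi}_{L^1}^2\le C\norm\phi_{L^2}\norm{\nabla^2\phi}_{L^2}$ to $\phi$ and to $\nabla\phi$. This gives
\begin{equation}\label{eq:kernel}
 \norm{\check\phi}_{L^1}+M^{-1/2}\norm{|x|\check\phi}_{L^1}\le CM^{\frac34+\frac i2}e^{-Md(\mu)^2/8}.
\end{equation}
Taking $\tilde\chi=1$ on $\frac12\le|\xi|\le2$, we conclude that
\begin{equation}\label{eq:gmu}
 \norm{\partial_\mu^ig_\mu}_{L^q}\le CM^{\frac34+\frac i2}e^{-Md(\mu)^2/8}\norm g_{L^q}.
\end{equation}

(a) This follows from \eqref{eq:gmu}, the triangle inequality, $\int\Gamma_M=1$ and $\Gamma_M=\Gamma_{2M}*\Gamma_{2M}$.

(b) Write $\ell(g)=\norm g_{L^q}$, which is smooth for $g\ne0$. The operator $e^{M\mu^2/2}\Gamma_M(\sL-\mu)$ and its inverse grow at most exponentially in $\mu$. We may therefore differentiate under the integral, and $n_M$ is $C^2$ away from $0$. Homogeneity gives $\ell'(g)[g]=\ell(g)$ and $\ell''(g)[g,\cdot]=0$. Also $\sL g_\mu=\mu g_\mu+M^{-1}\partial_\mu g_\mu$. Since the first two $\mu$-derivatives of $\ell(g_\mu)$ integrate to zero,
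\begin{align*}
 n_M'(g)[\sL g]&=\int\mu\,\ell(g_\mu)\,d\mu,\\
 n_M''(g)[\sL g,\sL g]&=M^{-2}\int\ell''(g_\mu)[\partial_\mu g_\mu,\partial_\mu g_\mu]\,d\mu=-M^{-2}\int\ell'(g_\mu)[\partial_\mu^2g_\mu]\,d\mu.
\end{align*}
The second quantity is nonnegative by convexity, and at most $CM^{-1/4}\ell(g)$ by \eqref{eq:gmu}. For large $M$, \eqref{eq:gmu} also shows that the integral of $(4+|\mu|)\ell(g_\mu)$ over $\mu\notin[\frac14,4]$ is at most $\frac18\ell(g)$. So the first quantity lies between $\frac18n_M(g)$ and $5n_M(g)$. It\^o's formula gives (b).

(c) Put $f^\flat=\sum_{L\le N/16}P_Lf$, $f^\sharp=f-f^\flat$ and $\tilde f=\sum_{N/4\le L\le4N}P_Lf$, and likewise for $w$. By Fourier support,
\begin{equation*}
 P_NQ(f,w)=P_N\big[Q(f^\flat,\tilde w)+Q(\tilde f,w^\flat)+Q(f^\sharp,w^\sharp)\big].
\end{equation*}
We use $|n_M'(g)[h]|\le CM\norm h_{L^q}$ and Bernstein's inequalities, which are uniform in $q$ and apply to $R^\perp$ on each block.

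In the third term only $Q(P_Kf,P_Lw)$ with $L\ge N/8$ and $K\le64L$, $L\le64K$ contributes. In divergence form, $\norm{P_NQ(P_Kf,P_Lw)}_{L^q}\le CN\norm{P_Kf}_{L^\infty}\norm{P_Lw}_{L^q}$, which gives the first sum in (c). The second term is bounded in $L^q$ by $CA_N(f)\sum_{L\le N/16}\norm{P_Lw}_{L^q}$, and it equals the first term if $w$ is a multiple of $f$.

In the first term, $\norm{R^\perp\tilde w\cdot\nabla f^\flat}_{L^q}\le CA_N(f)\norm{\tilde w}_{L^q}$. There remains $u\cdot\nabla\tilde w$ with $u=R^\perp f^\flat$. With $g=P_Nw$ and $T_\mu=\Gamma_M(\sL-\mu)P_N$,
\begin{equation*}
 T_\mu(u\cdot\nabla\tilde w)=u\cdot\nabla g_\mu+[T_\mu,u]\cdot\nabla\tilde w.
\end{equation*}
Since $u$ is divergence free, $\ell'(g_\mu)[u\cdot\nabla g_\mu]=0$. By \eqref{eq:kernel} with $\tilde\chi=\chi$ and the mean value theorem, the commutator is bounded in $L^q$ by $CM^{5/4}e^{-Md(\mu)^2/8}N^{-1}\norm{\nabla u}_{L^\infty}\norm{\nabla\tilde w}_{L^q}$. As $\norm{\nabla u}_{L^\infty}\le CA_N(f)$, integration in $\mu$ finishes the proof.
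\end{proof}

\section{Local Well-Posedness}\label{sec:lwp}
This section is devoted to the following result.

\begin{proposition}\label{prop:local}
Let $s>0$. Two solutions on $[0,\tau]$ with the same datum coincide, and so do two maximal solutions. If $\theta_0$ is smooth, a maximal solution exists and lies in $C([0,T^*);C^\infty)$.
\end{proposition}

We measure differences and higher regularity in norms $\norm\cdot_\beta$, defined together with three parameters as follows:
\begin{align*}
 s\ge1:&\qquad\norm\cdot_\beta=\norm\cdot_{\X^\beta},&\beta_*&=\rho,&\eta&=0,&p&=\tfrac12,\\
 s<1:&\qquad\norm\cdot_\beta=\norm\cdot_{\dot H^\beta},&\beta_*&=-\tfrac{1+s}2,&\eta&=\tfrac{s(1-s)}4,&p&=1-\tfrac\eta3.
\end{align*}
In both cases $2\eta<s$, and for some $\vartheta\in(0,1)$
\begin{equation}\label{eq:interp}
 c\norm f_{\beta_*+s+2\eta}\le\norm f_\cZ\le C\norm f_{\beta_*}^\vartheta\norm f_4^{1-\vartheta}.
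\end{equation}
Let $\Pi_n$ be the Fourier projection to $|k|\le n$.

\begin{lemma}\label{lem:linear}
There is $c_0>0$, depending only on $s$, with the following property. Let $\beta\ge\beta_*$, let $\tau$ be a bounded stopping time, and suppose that on $[0,\tau]$
\begin{equation*}
 dw+\Pi Q(f,w)\,dt=h\,dt+\Lambda^sw\,dW,
\end{equation*}
where $f,h$ are progressively measurable and $\Pi$ is the identity or some $\Pi_n$ with $\Pi_nw=w$. Assume that $\beta=\beta_*$, or that $w(t)$ is a scalar multiple of $f(t)$ for each $t$. Assume also that $\norm f_\cZ^2+\norm w_{\beta+s+2\eta}^2+\norm h_{\beta+2\eta}$ is almost surely integrable on $[0,\tau]$. Put
\begin{equation*}
 \norm w_{\beta,\tau}:=\sup_{t\le\tau}e^{c_0t}\norm w_\beta+\Big(\int_0^\tau\norm w_{\beta+s}^2\,dt\Big)^{1/2},\qquad\Delta:=\norm{w(0)}_{\beta+2\eta}+\int_0^\tau\frac{\norm h_{\beta+2\eta}}{\cE_t}\,dt.
\end{equation*}
Then for all $\eps,\lambda,R>0$,
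\begin{equation*}
 \Pb\big(\norm w_{\beta,\tau}>\lambda\eps,\ \Delta\le\eps,\ \norm f_{L^2(0,\tau;\cZ)}\le R\big)\le Ce^{CR^2}\lambda^{-p}.
\end{equation*}
\end{lemma}

We mostly use this along sequences for which $\norm f_{L^2(0,\tau;\cZ)}$ is uniformly bounded. If $\Delta$ is then bounded in probability, or tends to zero in probability, the same is true of $\norm w_{\beta,\tau}$.

\begin{proof}
By linearity we may take $\eps=1$ and $\norm{w(0)}_{\beta+2\eta}\le1$. We construct processes $0<V\le\cD$ with $V(0)\le C$ and
\begin{equation}\label{eq:V}
 dV\le\Big(-c_1\cD+C\norm f_\cZ(V\cD)^{1/2}+C\,\frac{\norm h_{\beta+2\eta}+e_*}{\cE}\,V\Big)dt+d\mathcal M.
\end{equation}
Here $\mathcal M$ is a local martingale, $c_1>0$ depends only on $s$, and $e_*$ is a truncation error.

\medskip\noindent\emph{The case $s\ge1$.} Let $\zeta=\cE+\norm w_\beta$ and $S=\cE+\norm w_{\beta+s}\ge\zeta$. By \eqref{eq:modulus} and Lemma \ref{lem:bil1}, $d\zeta\le(C\norm f_\cZ S+\norm h_\beta)\,dt+S\,dW$. It\^o's formula gives \eqref{eq:V} with $V=\zeta^p$, $\cD=\zeta^{p-2}S^2$ and $e_*=0$.

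\medskip\noindent\emph{The case $s<1$.} Take $q=2$ and fix a dyadic $N_*$. With all indices running up to $N_*$, put
\begin{gather*}
 x_N=N^\beta n_M(P_Nw)+\cE\,\mathbf1_{N=1},\qquad y_N=\sum_L\omega(N,L)^3x_L,\\
 V=\sum_Ny_N^p,\qquad\cD=\sum_NN^{2s}y_N^p.
\end{gather*}
Since $y_N\ge\omega(N,L)^3y_L$,
\begin{equation}\label{eq:slow}
 y_N^{p-1}\le\omega(N,L)^{-\eta}y_L^{p-1},\qquad0\le\partial V/\partial x_N\le Cy_N^{p-1}.
\end{equation}
As $3p>2s$, subadditivity of $x\mapsto x^p$ and H\"older's inequality give
\begin{equation*}
 \cD\le C\sum_NN^{2s}x_N^p\le C\Big(\sum_NN^{2s}x_N^2y_N^{p-2}\Big)^{p/2}\cD^{1-p/2}.
\end{equation*}
The coefficient of $dW$ in $dy_N$ is at least $N^sx_N/8$. Hence the second order term in It\^o's formula for $V$ is at most $-2c_1\cD$, with $c_1$ independent of $M$ and $\beta$. By \eqref{eq:slow}, the terms $J$ of Lemma \ref{lem:block}(b) contribute at most $CM^{-1/4}\cD$. We fix $M$, depending only on $s$, so that this is at most $c_1\cD$. Then $x_N(0)\le CN^{-2\eta}$, so $V(0)\le C$.

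Since $q=2$ and $\Pi w=w$, the projection $\Pi$ does not change $n_M'(P_Nw)[\,\cdot\,]$. We have $A_L(f)\le CL^s\norm f_\cZ$, $\beta+1\ge2\eta$ and $\beta_*+s\le-2\eta$. By Lemma \ref{lem:block}(c), the contribution of $Q$ to the drift of $x_N$ is therefore at most
\begin{equation*}
 C\norm f_\cZ\sum_{L\ge1}\omega(N,L)^{2\eta}L^{\beta+s}\norm{P_Lw}_{L^2},
\end{equation*}
where $L$ is now unrestricted. By \eqref{eq:slow}, the terms with $L\le N_*$ add at most $C\norm f_\cZ\sum_{L\le N_*}L^sy_L^p\le C\norm f_\cZ(V\cD)^{1/2}$ to the drift of $V$. For $L>N_*$ and for $h$ we use $y_N^{p-1}\le N^\eta y_1^{p-1}\le N^\eta V/\cE$. This gives \eqref{eq:V} with $e_*=N_*^{-\eta}\norm f_\cZ\norm w_{\beta+s+2\eta}$.

\medskip\noindent\emph{Conclusion.} Let $c_2=c_1/4$. By Young's inequality and $V\le\cD$,
\begin{equation*}
 dV\le(-c_2V-c_2\cD+\varphi V)\,dt+d\mathcal M,\qquad\varphi:=C\norm f_\cZ^2+C(\norm h_{\beta+2\eta}+e_*)/\cE.
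\end{equation*}
With $\varpi_t=\exp(c_2t-\int_0^t\varphi)$, the process $\varpi V+c_2\int_0^t\varpi\cD$ is bounded by a nonnegative local martingale that starts at $V(0)$. It thus stays below $\lambda_1$ outside an event of probability $C/\lambda_1$. If in addition $\Delta\le1$, $\norm f_{L^2(0,\tau;\cZ)}\le R$ and $\int_0^\tau e_*/\cE\le1$, then
\begin{equation*}
 \sup_{t\le\tau}e^{c_2t}V+\int_0^\tau\cD\,dt\le Ce^{CR^2}\lambda_1.
\end{equation*}
Finally $\norm w_\beta\le CV^{1/p}$ and $\norm w_{\beta+s}^2\le CV^{2/p-1}\cD$, where for $s<1$ the norms are restricted to $|k|\le N_*$. This proves the claim with $c_0=c_2/p$. For $s<1$ we let $N_*\to\infty$, using Fatou's lemma and the fact that $\int_0^\tau e_*/\cE\to0$ almost surely.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\theta^n$ be maximal solutions, or global solutions of the equation with $\Pi_nQ$ in place of $Q$. Denote the associated quantities by $I_n$ and $\tau_R^n$. Suppose that the Fourier coefficients of the data converge to those of $\theta_0$, and that for every $R$
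\begin{equation}\label{eq:cauchy}
 \norm{\theta^n-\theta^m}_{L^2(0,\tau_R^n\wedge\tau_R^m;\cZ)}\to0\quad\text{in probability as }n,m\to\infty.
\end{equation}
Then there is a maximal solution $\theta$ with datum $\theta_0$. Along a subsequence, almost surely, $I_n(t)\to I(t)$ for all $t$, and each Fourier coefficient converges locally uniformly on $[0,T^*)$.

If moreover $\norm{t^j\theta^n}_{\beta,\tau_R^n}$ is bounded in probability for each $R$, then $t^j\norm{\theta(t)}_\beta$ is almost surely locally bounded on $[0,T^*)$.
\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma we may relabel a subsequence so that, almost surely, for all large $n$ the $L^2(0,\tau_n^n\wedge\tau_n^{n+1};\cZ)$ norm of $\theta^n-\theta^{n+1}$ is at most $2^{-n}$. For such $n$ and $t\le R\le n$,
\begin{equation*}
 |I_n(t)\wedge R-I_{n+1}(t)\wedge R|\le2^{-n}.
\end{equation*}
Up to time $\tau_n^n\wedge\tau_n^{n+1}$ this is the triangle inequality, and afterwards both $I_n$ and $I_{n+1}$ are at least $R-2^{-n}$. So $I_n$ converges to an adapted, nondecreasing, continuous process $I$ with values in $[0,\infty]$ and $I(0)=0$. Let $T^*=\inf\{t:I(t)=\infty\}>0$.

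If $t<T^*$ and $R>\max(t,I(t))$, then $t\le\tau_R^n$ for large $n$. Thus $\theta^n$ converges in $L^2(0,t;\cZ)$ to a limit $\theta$ of norm $I(t)$. By \eqref{eq:symbol} and \eqref{eq:path} the Fourier coefficients converge uniformly on $[0,t]$, and $\theta$ satisfies \eqref{eq:path}. It is maximal because $I$ is continuous. For the last claim, Fatou's lemma shows that $\liminf_n\norm{t^j\theta^n}_{\beta,\tau_R^n}<\infty$ almost surely, and $\norm\cdot_\beta$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The difference $w$ of two solutions $\theta,\theta'$ satisfies the hypotheses of Lemma \ref{lem:linear} with $f=\theta+\theta'$, $\beta=\beta_*$ and $\Delta=0$, by \eqref{eq:interp}. Taking $\lambda=\eps^{-1/2}$ and $\eps\to0$ gives $w=0$. Two maximal solutions therefore have the same stopping times $\tau_R$, and coincide.

Let $\theta_0$ be smooth, and let $\theta^n$ solve the equation with $\Pi_nQ$ and datum $\Pi_n\theta_0$. This finite dimensional system has a global solution, since its drift is orthogonal to $\theta^n$ in $L^2$ and its noise is linear. By Lemma \ref{lem:linear} with $f=w=\theta^n$, the norms $\norm{\theta^n}_{\beta,\tau_R^n}$ are bounded in probability for all $\beta\ge\beta_*$. For $m>n$, the lemma applies to $w=\theta^m-\theta^n$ with $\Pi=\Pi_m$, $f=\theta^m+\theta^n$ and $h=(\Pi_n-\Pi_m)Q(\theta^n,\theta^n)$. Here
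\begin{equation*}
 \norm h_{\beta_*+2\eta}\le\norm h_{\X^0}\le Cn^{-1}\norm{\theta^n}_{\X^2}^2\le Cn^{-1}\norm{\theta^n}_4^2.
\end{equation*}
Hence $\norm w_{\beta_*,\tau_R^n\wedge\tau_R^m}\to0$ in probability, and \eqref{eq:interp} gives \eqref{eq:cauchy}. Lemma \ref{lem:limit} provides a maximal solution that is locally bounded in every $\norm\cdot_\beta$. As its Fourier coefficients are continuous, it lies in $C([0,T^*);C^\infty)$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}
Throughout this section $\theta$ is the maximal solution with a smooth datum $\theta_0$.

\begin{proposition}\label{prop:energy1}
Let $s\ge1$. There is $\kappa_0>0$, equal to $1$ if $s=1$, such that for all $\kappa>\kappa_0$
\begin{equation*}
 \E\exp\big(-\tfrac12\kappa(\kappa-\kappa_0)I(\infty)^2\big)\ge\exp\big(-\kappa\norm{\theta_0}_{\X^\rho}\big).
\end{equation*}
\end{proposition}
\begin{proof}
Let $X=\norm\theta_{\X^\rho}$. By \eqref{eq:modulus} and Lemma \ref{lem:bil1}, $dX\le\frac12\kappa_0\norm\theta_\cZ^2\,dt+\norm\theta_\cZ\,dW$. So $\exp(-\kappa X-\frac12\kappa(\kappa-\kappa_0)I^2)$, stopped at $\tau_R$, is a local submartingale with values in $[0,1]$, and hence a submartingale. Take expectations, use $X\ge0$, and let $R\to\infty$.
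\end{proof}

For $s<1$ put $a_N(f):=N^{1-2s}\norm{P_Nf}_{L^\infty}$. We measure the data in one of two ways:
\begin{equation}\label{eq:dN}
 d_N(f):=N^{1-2s}\norm{P_Nf}_{\X^0}\ \text{ for all }N,\qquad\text{or}\qquad d_N(f):=a_N(f)+a_N(f)^r\ \text{ for all }N,
\end{equation}
where $r\in(0,1)$ is fixed. We also need a version of the estimate for high frequencies alone. Given a dyadic $N_0$ and $\eps\in(0,1]$, let
\begin{equation*}
 z_t:=\eps\,\cE_t(N_0^s),\qquad\sigma:=\inf\Big\{t:\sum_{N<N_0}(N/N_0)^{2s}a_N(\theta(t))\ge z_t\Big\}.
\end{equation*}
Note that $\sigma=\infty$ if $N_0=1$.

\begin{proposition}\label{prop:energy2}
Let $0<s<1$, $\tau=\sigma\wedge\tau_R$ and $G=\sum_{N\ge N_0}N^sa_N(\theta)$. Then
\begin{equation}\label{eq:energy2}
 \E\exp\Big(-\int_0^\tau G^2\,dt\Big)\ge\exp\Big(-C\eps^{1/2}-C\sum_{N\ge N_0}d_N(\theta_0)\Big),
\end{equation}
with $C$ independent of $N_0$, $\eps$ and $R$.
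\end{proposition}
\begin{proof}
We work on $[0,\tau]$. Unless stated otherwise, all dyadic indices are at least $N_0$. The parameter $M$ ranges over $M_0,2M_0,4M_0,\dots$.

\medskip\noindent\emph{Step 1: The blocks.} On the $N$-th block we take $q=2N$, so that $\norm{P_N\theta}_{L^\infty}\le C\norm{P_N\theta}_{L^q}$ by Bernstein's inequality. Define
\begin{equation*}
 x_N^M:=N^{1-2s}n_M(P_N\theta)+z\,\mathbf1_{N=N_0},\qquad x_N:=x_N^{M_0},\qquad D_a:=\sum_NN^{2s}x_N^a.
\end{equation*}
Then $c\,a_N(\theta)\le x_N\le x_N^M\le CMx_N$. By Lemma \ref{lem:block},
\begin{equation}\label{eq:dx}
 dx_N^M\le C\big(M^{-1/4}N^{2s}x_N+M^2F_N\big)dt+v_N^M\,dW,\qquad\tfrac18N^sx_N^M\le v_N^M\le5N^sx_N^M,
\end{equation}
where
\begin{equation*}
 F_N:=\sum_{L\ge N/8}(N/L)^{2-2s}x_L\sum_{K\le64L}K^{2s}x_K.
\end{equation*}
Indeed, Lemma \ref{lem:block}(c) gives this expression with $a_L,a_K$ in place of $x_L,x_K$, and with indices below $N_0$ included. Before time $\sigma$ we have $\sum_{K<N_0}K^{2s}a_K\le N_0^{2s}x_{N_0}$, and $a_L\le64x_{N_0}$ for $N_0/8\le L<N_0$. So the low indices are absorbed by the terms with index $N_0$.

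For $a\in\{\frac12,1\}$, the weighted arithmetic--geometric mean inequality gives
\begin{equation*}
 K^{2s}x_Kx_L^a\le(K/L)^{\frac{2sa}{1+a}}\big(K^{2s}x_K^{1+a}+L^{2s}x_L^{1+a}\big).
\end{equation*}
Therefore
\begin{equation}\label{eq:schur}
 \sum_Lx_L^a\sum_{K\le64L}K^{2s}x_K\le CD_{1+a},\qquad\text{and in particular}\quad\sum_NF_N\le CD_2.
\end{equation}

\medskip\noindent\emph{Step 2: A quadratic envelope.} Let $\psi(x)=\sqrt{1+x^2}-1$. For $x\ge0$ we have $0\le\psi'\le\min(1,x)$, $0\le\psi''\le1$ and $\frac13\min(1,x)^2\le\psi\le\min(x,x^2)$. Put
\begin{equation*}
 e_N:=\sum_L\omega(N,L)^3\psi(x_L).
\end{equation*}
By \eqref{eq:dx} with $M=M_0$, we have $de_N\le r_N\,dt+v_N'\,dW$, where $v_N'\ge0$ and $r_N=C\sum_L\omega(N,L)^3(L^{2s}x_L^2+F_L)$. By \eqref{eq:schur} and $2s<3$,
\begin{equation}\label{eq:env}
 \sum_N\big(r_N+N^{2s}e_N\big)\le CD_2.
\end{equation}

\medskip\noindent\emph{Step 3: The choice of norm.} Fix $b\ge9$ with $6/(b-1)\le1-s$. In the second case of \eqref{eq:dN} require also $b/(b+1)\ge r$. Let $\gamma=1/(16b)$ and
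\begin{equation*}
 \Phi(y):=\int_0^y\big(1+e^{-x^\gamma}\big)dx,\qquad\text{so that}\quad1\le\Phi'\le2,\quad\Phi''(y)=-\gamma y^{\gamma-1}e^{-y^\gamma}.
\end{equation*}
Define
\begin{equation*}
 u_N^M:=\Big(2-\frac1M\Big)\Phi(x_N^M+e_N)+M^{-b},\qquad u_N:=\inf_Mu_N^M.
\end{equation*}
Since $x_N^M$ is nondecreasing in $M$, for $M>M_0$ we have
\begin{equation}\label{eq:gap}
 u_N^M-u_N^{M/2}\ge M^{-1}(x_N^M+e_N)-2^bM^{-b}.
\end{equation}
Now $e_N\ge\omega(N,N_0)^3\psi(z)>0$. So, until $z$ falls to $1/n$, the infimum is a minimum over a fixed finite set of $M$. These hitting times tend to infinity with $n$. Let $M_N=M_N(t)$ be the smallest minimizer and $y_N=x_N^{M_N}+e_N$. By \eqref{eq:gap},
\begin{equation}\label{eq:Mupper}
 M_N\le C\max\big(1,y_N^{-1/(b-1)}\big).
\end{equation}
On the other hand $u_N\le4e_N+CMx_N+M^{-b}$ for every $M$. Optimizing in $M$ gives
\begin{equation}\label{eq:ubound}
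 u_N\le C\big(e_N+x_N+x_N^{b/(b+1)}\big).
\end{equation}
If $y_N\le1$, it follows that $M_N^{-b}\le u_N\le Cy_N^{1/2}$, that is,
\begin{equation}\label{eq:Mlower}
 M_N^{-1/4}\le Cy_N^{2\gamma}.
\end{equation}

\medskip\noindent\emph{Step 4: The drift.} For continuous semimartingales, Tanaka's formula \cite[Ch.~VI]{RY} gives $d(U\wedge U')\le\mathbf1_{U\le U'}\,dU+\mathbf1_{U>U'}\,dU'$. By induction, $du_N\le\sum_M\mathbf1_{M_N=M}\,du_N^M$. From \eqref{eq:dx}, Step 2 and It\^o's formula we obtain
\begin{equation}\label{eq:du}
 du_N\le\big(N^{2s}Y_N+CM_N^2F_N+4r_N\big)dt+S_N\,dW,\qquad\tfrac18N^sx_N\le S_N\le4(v_N^{M_N}+v_N'),
\end{equation}
where
\begin{equation*}
 Y_N:=CM_N^{-1/4}x_N-c\,y_N^{\gamma-1}e^{-y_N^\gamma}\big(x_N^{M_N}\big)^2.
\end{equation*}
We claim that
\begin{equation}\label{eq:Y}
 Y_N\le-c'x_N^{1+\gamma}+C(e_N+x_N^2)\qquad\text{for some }c'>0.
\end{equation}
There are three cases, separated by a small constant $y_*\in(0,1)$.
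\begin{itemize}
\item If $x_N^{M_N}\le e_N$, then $Y_N\le Ce_N$ and $x_N^{1+\gamma}\le e_N+x_N^2$.
\item If $x_N^{M_N}>e_N$ and $y_N\le y_*$, then $x_N^{M_N}\ge y_N/2$. By \eqref{eq:Mlower}, $Y_N\le Cy_N^{1+2\gamma}-cy_N^{1+\gamma}$. We fix $y_*$ so that this is at most $-\frac c2y_N^{1+\gamma}\le-\frac c2x_N^{1+\gamma}$.
\item If $x_N^{M_N}>e_N$ and $y_N>y_*$, then $M_N\le C$ by \eqref{eq:Mupper}. Hence $x_N\ge x_N^{M_N}/C\ge c$, and both $Y_N$ and $x_N^{1+\gamma}$ are at most $Cx_N^2$.
\end{itemize}
This proves \eqref{eq:Y}.

Next, $y_N\ge e_N\ge\frac13\omega(N,L)^3\min(1,x_L)^2$ for every $L$. By \eqref{eq:Mupper} and the choice of $b$,
\begin{equation*}
 M_N^2x_L\le C\omega(N,L)^{s-1}\big(x_L+x_L^{1/2}\big).
\end{equation*}
The sum of $(N/L)^{2-2s}\omega(N,L)^{s-1}$ over $N\le8L$ is bounded, because $s<1$. So \eqref{eq:schur} gives
\begin{equation}\label{eq:MF}
 \sum_NM_N^2F_N\le C(D_2+D_{3/2})\le c'D_{1+\gamma}+CD_2.
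\end{equation}
The last step is Young's inequality, which applies since $1+\gamma<\frac32<2$.

Let $U=\sum_Nu_N$ and $\Sigma=\sum_NN^sx_N$, so that $D_2\le\Sigma^2$ and $G\le C\Sigma$. As $\theta$ is smooth and $x_N^M\le N^{1-2s}\norm{P_N\theta}_{\X^0}$ for $N>N_0$, we may sum \eqref{eq:du} over $N$. By \eqref{eq:env}, \eqref{eq:Y} and \eqref{eq:MF},
\begin{equation*}
 0\le U(t)\le\tilde U(t):=U(0)+C\int_0^t\Sigma^2\,dt'+\int_0^tS\,dW,\qquad S:=\sum_NS_N\ge\tfrac18\Sigma.
\end{equation*}

\medskip\noindent\emph{Step 5: Conclusion.} The process $Z=\exp(-\kappa\tilde U-\int_0^tG^2)$ has drift $Z(\frac12\kappa^2S^2-\kappa C\Sigma^2-G^2)$, which is nonnegative for a large constant $\kappa$. As $0\le Z\le1$, it is a submartingale on $[0,\tau]$. The left side of \eqref{eq:energy2} is therefore at least $e^{-\kappa U(0)}$.

It remains to bound $U(0)$. We have $\sum_Ne_N\le C\sum_Nx_N$. In the first case of \eqref{eq:dN}, letting $M\to\infty$ and using Lemma \ref{lem:block}(a) gives $u_N(0)\le4(d_N(\theta_0)+\eps\mathbf1_{N=N_0}+e_N(0))$. In the second case we use \eqref{eq:ubound}. Either way $U(0)\le C\eps^{1/2}+C\sum_Nd_N(\theta_0)$.
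\end{proof}

\section{Global Solutions}\label{sec:global}
Let $\cN(f):=\norm f_{\X^\rho}$ if $s\ge1$, and $\cN(f):=\sum_Nd_N(f)$ if $s<1$. With the first choice in \eqref{eq:dN}, $\cN$ is equivalent to the $\X^\rho$ norm. With the second, it is finite on the critical Besov space $B^{1-2s}_{\infty,r}$.

\begin{theorem}\label{thm:full}
Let $s>0$, $\nu=1$ and $\cN(\theta_0)<\infty$. Then there is a unique maximal solution $\theta$ with datum $\theta_0$. It lies in $C((0,T^*);C^\infty)$ and satisfies
\begin{equation}\label{eq:laplace}
 \E\exp\Big(-\int_0^{T^*}\norm\theta_\cZ^2\,dt\Big)\ge e^{-C\cN(\theta_0)}.
\end{equation}
In particular the event $\{I(\infty)<\infty\}$ has probability at least $e^{-C\cN(\theta_0)}$. For $s=1$ its probability is at least $\exp(-\norm{\theta_0}_{\X^{-1}})$. Almost surely on this event, $T^*=\infty$ and
\begin{equation*}
 \sup_{t\ge1}e^{c_0t}\norm{\theta(t)}_{H^m}<\infty\qquad\text{for all }m.
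\end{equation*}
\end{theorem}

\begin{remark}[Sharpness of \eqref{eq:laplace}]
For $\theta_0=a\cos(Nx_1)$ the nonlinearity vanishes. Then $X=\norm\theta_{\X^\rho}$ satisfies $dX=\norm\theta_\cZ\,dW$ and tends to zero, so $\exp(-\sqrt2X-I^2)$ is a bounded martingale. The left side of \eqref{eq:laplace} thus equals $\exp(-\sqrt2\norm{\theta_0}_{\X^\rho})$. Hence \eqref{eq:laplace} is optimal up to the constant, for small and for large data, and it is false with any index below $\rho$. These solutions are global, so they say nothing about the sharpness of \eqref{eq:main}.
\end{remark}

\begin{remark}[Almost sure regularity]\label{rem:open}
For an integer $n\ge1$, the process $n^{2s-1}\theta(n^{2s}t,nx)$ solves \eqref{eq:SQG} with the Brownian motion $n^{-s}W_{n^{2s}t}$. This rescaling preserves the probability of global existence and multiplies $\norm{\theta_0}_{\X^\beta}$ by $n^{\beta+2s-1}$. So if \eqref{eq:main} held with an index $\beta<1-2s$ in place of $\rho$, every smooth datum would give an almost surely global solution. We can neither prove nor disprove this.

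The case $s=0$ indicates the difficulty. There $\theta(t)=\cE_t(\nu)\,\Theta(\int_0^t\cE_{t'}(\nu)\,dt')$, where $\Theta$ is the inviscid solution, with lifespan $T_0$. By \cite{Duf}, $2/(\nu^2\int_0^\infty\cE_t(\nu)\,dt)$ is a standard exponential variable. The probability of global existence is therefore exactly $\exp(-2/(\nu^2T_0))$. This has the form of \eqref{eq:main}, and it equals one only if the inviscid solution is global.
\end{remark}

\begin{proof}[Strategy of Proof]
We approximate $\theta_0$ by smooth data and apply Lemma \ref{lem:limit}. For $s<1$, Lemma \ref{lem:linear} gives convergence only in a weak norm, and interpolation upgrades this to $L^2_t\cZ$ only away from $t=0$. Since the data are critical, one has to exclude that the $L^2_t\cZ$ norms concentrate at $t=0$. This is the purpose of the parameter $N_0$ in Proposition \ref{prop:energy2}.
\renewcommand{\qedsymbol}{}
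\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Uniqueness is part of Proposition \ref{prop:local}. Let $\theta^n$ be the maximal solution with datum $\theta_0^n=\sum_{N\le2^n}P_N\theta_0$. We have $\norm{\theta_0^n}_{\X^\rho}\le\norm{\theta_0}_{\X^\rho}$, and for $s<1$ also $d_N(\theta_0^n)\le Cd_N(\theta_0)$. Moreover $\norm{\theta_0^n-\theta_0}_{\beta_*+2\eta}\to0$. For $s<1$ this holds because $\norm{P_N\theta_0}_{L^2}\le N^{2s-1}\cN(\theta_0)$ and $\beta_*+2\eta\le-s<1-2s$.

\medskip\noindent\emph{Bounds for the Approximations.} By Lemma \ref{lem:linear},
\begin{equation}\label{eq:weakconv}
 \norm{\theta^n-\theta^m}_{\beta_*,\tau_R^n\wedge\tau_R^m}\to0\quad\text{in probability}.
\end{equation}
Let $\beta_j=\beta_*+j(s-2\eta)$, which tends to infinity with $j$. For all $j\ge0$ and $R>0$,
\begin{equation}\label{eq:smooth}
 \norm{t^j\theta^n}_{\beta_j,\tau_R^n}\quad\text{is bounded in probability}.
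\end{equation}
For $j=0$ this is Lemma \ref{lem:linear} with $f=w=\theta^n$. For $j\ge1$ we apply the lemma with $f=\theta^n$, $w=t^j\theta^n$ and $h=jt^{j-1}\theta^n$. Since $\beta_j+2\eta=\beta_{j-1}+s$, the quantity $\Delta$ is bounded in probability by the case $j-1$.

\medskip\noindent\emph{The Cauchy Property.} If $s\ge1$, then \eqref{eq:weakconv} contains \eqref{eq:cauchy}. Let $s<1$. By \eqref{eq:interp}, \eqref{eq:weakconv} and \eqref{eq:smooth}, the convergence in \eqref{eq:cauchy} holds once an initial interval $[0,t_0]$ is removed. It thus suffices to find, for each $\delta\in(0,1)$, a time $t_0>0$ with
\begin{equation}\label{eq:equi}
 \Pb\big(I_n(t_0)>\delta\big)\le\delta\qquad\text{for all }n.
\end{equation}
Let $\sigma^n$ and $G_n$ be as in Proposition \ref{prop:energy2} for $\theta^n$. We choose $\eps$ small and then $N_0$ large, independently of $n$. By \eqref{eq:energy2} and Markov's inequality we can arrange that
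\begin{equation*}
 \Pb\Big(\int_0^{\sigma^n\wedge\tau_1^n}G_n^2\,dt>\frac{\delta^2}4\Big)\le\frac\delta2.
\end{equation*}
Since $a_N(\theta_0)\to0$, we can also arrange that $\sum_{N<N_0}(N/N_0)^{2s}a_N(\theta_0^n)\le\eps/2$.

As $\norm f_{\dot H^{-1/2}}^2\le\norm f_{\dot H^{-1}}\norm f_{L^2}\le\norm f_{\beta_*}\norm f_\cZ$, we have
\begin{equation*}
 \int_0^{t_0\wedge\tau_1^n}\norm{\theta^n}_{\dot H^{-1/2}}^2\,dt\le t_0^{1/2}\norm{\theta^n}_{\beta_*,\tau_1^n}.
\end{equation*}
By \eqref{eq:symbol}, \eqref{eq:path} and \eqref{eq:smooth}, the oscillation on $[0,t_0\wedge\tau_1^n]$ of the finitely many coefficients with $|k|\le N_0$ tends to zero in probability as $t_0\to0$, uniformly in $n$. So for a small $t_0<1$, the following holds with probability at least $1-\delta/2$: we have $\sigma^n>t_0\wedge\tau_1^n$, and the blocks $N<N_0$ contribute at most $\delta/2$ to $I_n(t_0\wedge\tau_1^n)$. With probability at least $1-\delta$ we then have $I_n(t_0\wedge\tau_1^n)\le\delta<1$, which forces $\tau_1^n>t_0$. This proves \eqref{eq:equi}.

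\medskip\noindent\emph{Passage to the Limit.} Lemma \ref{lem:limit} gives a maximal solution $\theta$, which lies in $C((0,T^*);C^\infty)$ by \eqref{eq:smooth}. For every $t$,
\begin{equation*}
 \E e^{-I_n(t)^2}\ge\E e^{-I_n(\infty)^2}\ge e^{-C\cN(\theta_0)}.
\end{equation*}
For $s\ge1$ this is Proposition \ref{prop:energy1} with a suitable $\kappa$. For $s<1$ it is Proposition \ref{prop:energy2} with $N_0=1$, $\eps\to0$ and $R\to\infty$. Letting $n\to\infty$ along the subsequence, and then $t\to\infty$, gives \eqref{eq:laplace}. For $s=1$ the same argument applies with any $\kappa>1$ and shows that $\Pb(I(\infty)<\infty)\ge\exp(-\kappa\norm{\theta_0}_{\X^{-1}})$. We let $\kappa\downarrow1$.

\medskip\noindent\emph{Decay.} Let $\varphi(t)$ be smooth, zero near $t=0$ and equal to $1$ for $t\ge1$. For $\beta\ge\beta_*$, apply Lemma \ref{lem:linear} on $[0,\tau_n]$ with $f=\theta$, $w=\varphi\theta$ and $h=\varphi'\theta$. On $\{I(\infty)<\infty\}$, both $\Delta$ and $\norm f_{L^2(0,\tau_n;\cZ)}$ are bounded in $n$. Letting $n\to\infty$ and then $\lambda\to\infty$, for each integer $\eps$ and $R$, shows that $\sup_n\norm w_{\beta,\tau_n}<\infty$ almost surely on this event.
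\end{proof}

Undoing the rescaling of Section \ref{sec:transf} replaces $\theta_0$ by $\theta_0/\nu^2$. We obtain the following statement, which contains Theorem \ref{thm:short}.

\begin{corollary}\label{cor:main}
Let $s,\nu>0$ and $\cN(\theta_0)<\infty$. Then \eqref{eq:SQG} has a unique maximal solution, and it is smooth for $0<t<T^*$. With probability at least $\exp(-C\cN(\theta_0/\nu^2))$ it is global and $\norm{\theta(t)}_{H^m}=O(e^{-c_0\nu^2t})$ as $t\to\infty$, for all $m$. For $s=1$ one can take $C=1$.

In particular, let $s<1$ and $A:=\sup_NN^\alpha\norm{P_N\theta_0}_{L^\infty}<\infty$ for some $\alpha>1-2s$. Then for each $r\in(0,1)$ this probability is at least
\begin{equation*}
 \exp\Big(-C_{s,\alpha,r}\big(A/\nu^2+(A/\nu^2)^r\big)\Big).
\end{equation*}
For $\frac12<s<1$ this covers all bounded data.
\end{corollary}

\begin{thebibliography}{BNSW}

\bibitem[ARS]{ARS} S.~Aryan, M.~Rosenzweig and G.~Staffilani, \emph{Trend to equilibrium for flows with random diffusion}, arXiv:2307.03147.

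\bibitem[BCD]{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem[BMX]{BMX} M.~Bagnara, M.~Maurelli and F.~Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, arXiv:2305.09852.

\bibitem[BNSW]{BNSW} T.~Buckmaster, A.~Nahmod, G.~Staffilani and K.~Widmayer, \emph{The surface quasi-geostrophic equation with random diffusion}, Int. Math. Res. Not. 2020, no.~23, 9370--9385.

\bibitem[BV]{BV} Z.~Brze\'zniak and M.~Veraar, \emph{Is the stochastic parabolicity condition dependent on $p$ and $q$?}, Electron. J. Probab. 17 (2012); arXiv:1104.2768.

\bibitem[CMT]{CMT} P.~Constantin, A.~Majda and E.~Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994), 1495--1533.

\bibitem[Duf]{Duf} D.~Dufresne, \emph{The distribution of a perpetuity, with applications to risk theory and pension funding}, Scand. Actuar. J. (1990), 39--79.

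\bibitem[Fla]{Fla} F.~Flandoli, \emph{Random Perturbation of PDEs and Fluid Dynamic Models}, Lecture Notes in Math. 2015, Springer, 2011.

\bibitem[GHV]{GHV} N.~Glatt-Holtz and V.~Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. 42 (2014), 80--145.

\bibitem[GHZ]{GHZ} N.~Glatt-Holtz and M.~Ziane, \emph{Strong pathwise solutions of the stochastic Navier--Stokes system}, Adv. Differential Equations 14 (2009), 567--600.

\bibitem[HLL]{HLL} R.~Hu, Q.~Lin and R.~Liu, \emph{Regularization by noise for the inviscid primitive equations}, arXiv:2407.21336.

\bibitem[HPY]{HPY} R.~Hu, Q.~Peng and X.~Yang, \emph{Well-posedness of the relaxed Electron MHD equations with random diffusion}, arXiv:2509.18640.

\bibitem[Kha]{Kha} R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

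\bibitem[LL]{LL} Z.~Lei and F.~Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.

\bibitem[Mar]{Mar} F.~Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}, Comm. Math. Phys. 277 (2008), 45--67.

\bibitem[RS]{RS} M.~Rosenzweig and G.~Staffilani, \emph{Global solutions of aggregation equations and other flows with random diffusion}, Probab. Theory Related Fields 185 (2023); arXiv:2109.09892.

\bibitem[RY]{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[Tao]{Tao} T.~Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. 2001, no.~6, 299--328.

\bibitem[WZ]{WZ} Y.-G.~Wang and M.~Zhao, \emph{Local and global existence for the stochastic Prandtl equation driven by multiplicative noises in two and three dimensions}, arXiv:2408.04546.

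\end{thebibliography}

\end{document}
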